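# Thinning necklaces: a short proof of a theorem of Blair and Tomova

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann and Thompson proposed knot positions, built around an $n$-bridge unknot, as counterexamples to the additivity of width. Blair and Tomova proved that for $n\ge3$ each of these positions can be thinned by at least $2n^2-2$, so that the construction gives no counterexample. We give a short, self-contained proof that uses one counting rule and one induction.

## 1. Introduction

A *position* of a knot type $\mathcal K$ is a representative $K\subset\mathbb R^3\subset S^3$ on which height is a Morse function with distinct critical values. Choose one level between each pair of consecutive critical values. The *width* $w(K)$ is the total number of points of $K$ on these levels, and $w(\mathcal K)$ is the least width of a position of $\mathcal K$ [4]. An $n$-bridge position has width $2n^2$.

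### Previous results

One always has $w(\mathcal K\#\mathcal J)\le w(\mathcal K)+w(\mathcal J)-2$. Rieck and Sedgwick [6] proved equality for small knots. Scharlemann and Schultens [7] proved that $w(\mathcal K\#\mathcal J)\ge w(\mathcal K)$.

Scharlemann and Thompson [8] proposed positions $K^n$, now called *type $n$*, that can be re-embedded along an $n$-bridge position $J$ without changing any height. This gives a position $K^n\#J$ of the connected sum with $w(K^n\#J)=w(K^n)$. For $n=2$, Blair and Tomova [3] showed that the construction does yield counterexamples to additivity. For larger $n$ they had already shown that it cannot.

**Theorem A** (Blair–Tomova [2, Main Result]). *Let $K^n$ be a type $n$ position of $\mathcal K^n$, with $n\ge3$. Then*
$$w(K^n\#J)=w(K^n)\ \ge\ w(\mathcal K^n)+2n^2-2=w(\mathcal K^n)+w(J)-2 .$$

The proof in [2] is the only one I know of, and it has two halves. When all bundles of strands, apart from two distinguished ones, have at least three strands, it runs an induction on two isotopies. Otherwise it splits the knot as a connected sum and runs a second induction, with nine cases.

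### What is new

The contribution of this note is a simpler proof of Theorem A.

* **One induction replaces two.** The splitting into connected summands and its case analysis disappear, because the estimates below are strong enough even for bundles with a single strand.
* **One counting rule replaces three.** All widths are compared using identity (1). We do not need the formula for thick and thin levels, the formula for inserting a tangle, or separate counts of maxima and minima.
* **No isotopy has to be read from a knot diagram.** We discard one strand and re-embed the ball that contains the rest. Sliding a bead replaces the crossing-by-crossing argument of [2, Lemma 2.3]. It works for arbitrary tangles, whether or not they are in bridge position.

Our two moves are versions of the two isotopies in [2], and the idea of choosing between them by comparing $s_1$ with $s_3$ also comes from there. Height-preserving re-embedding comes from [7, 8]. Treating a tangle as a vertex is in the spirit of Heath and Kobayashi [5]. A count similar to our estimate for the point $p$ in Lemma 3 appears in Bachman and Schleimer [1]. The proof uses no result from these papers.

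## 2. Necklaces

A *box* is an upright solid cylinder containing a tangle. A *cable* is a solid tube, with horizontal discs as cross-sections, containing monotone strands.

**Definition.** A knot position $K$ is an *$n$-necklace* if it lies in a solid torus $V$ made of $2n$ boxes and $2n$ cables, as follows.

* The boxes occupy disjoint intervals of heights. From top to bottom they are
$$A_1,\ A_2,\ \dots,\ A_n,\ B_n,\ \dots,\ B_2,\ B_1 .$$
* Each cable descends from the floor of some $A_i$ to the ceiling of some $B_j$. For $1\le i<n$ there are cables $A_iB_{i+1}$ and $A_{i+1}B_i$, each with $s_i$ strands. There is a cable $A_nB_n$ with $s_n$ strands. The last cable, the *clasp*, joins $A_1$ to $B_1$ and has $s_0=1$ strand.

The tangles are arbitrary, and $V$ may be knotted. Removing the clasp from $V$ leaves a ball $W$, which is the chain
$$A_1\overset{s_1}{\text{---}}B_2\overset{s_2}{\text{---}}A_3\overset{s_3}{\text{---}}\ \cdots\ \overset{s_3}{\text{---}}B_3\overset{s_2}{\text{---}}A_2\overset{s_1}{\text{---}}B_1 .$$
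Close the arc $K\cap W$ with an arc in $\partial W$. We call the resulting knot type $\mathcal P$ the *pattern*. The sphere $\partial W$ exhibits $K$ as the connected sum of $\mathcal P$ and the core of $V$.

**Theorem B.** *If $K$ is an $n$-necklace with pattern $\mathcal P$ and $n\ge3$, then*
$$w(K)\ge w(\mathcal P)+2n^2-2 .$$

A type $n$ position $K^n$ is an $n$-necklace with unknotted core. In the notation of [2], $A_i=X_{i,1}$ and $B_i=X_{i,2}$. Its pattern is therefore $\mathcal K^n$, and Theorem A follows from Theorem B.

### Operations that preserve the pattern

*Re-embedding.* We may re-embed $W$, preserving orientation, and attach a new clasp along any path. The pattern is unchanged because it depends only on the oriented pair $(W,K\cap W)$.

*Merging.* Suppose a large cylinder $X$ meets $V$ in a single tube that is unknotted in $X$. Then we may regard $X$ as one box. The pattern is unchanged because the tube can be fattened to fill $X$ without moving $K$.

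**Lemma 1.** *Every necklace $K$ with pattern $\mathcal P$ satisfies $w(K)\ge w(\mathcal P)$.*

*Proof.* Project to a vertical plane. After a height-preserving isotopy, cables cross one another transversely and do not cross boxes. Changing some of these crossings unknots the core. Each change is made by moving a cable horizontally, so it preserves both the width and the pattern. The result is a position of $\mathcal P$. ∎

### The counting rule

The *weight* of a critical point is the number of points of $K$ at its height, including the point itself. This is the average of the numbers of points just above and just below that height. Each level counted in $w(K)$ lies between two consecutive critical points, so
$$w(K)=\text{the sum of the weights of the critical points of }K. \tag{1}$$
A strand *passes* a box if it runs outside the box through all of its levels. The weight of a critical point in a box is the number of points of that box's tangle at its height, plus the number of strands passing the box.

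Let $c_i$ be the number of critical points in $A_i\cup B_i$. Each of these two boxes has $s_{i-1}+s_i$ endpoints, all on one horizontal face. Each therefore contains $(s_{i-1}+s_i)/2$ arcs, and every such arc has a critical point. Since $s_0=1$, it follows that
$$\text{every } s_i \text{ is odd},\qquad c_i\ge s_{i-1}+s_i\ge2. \tag{2}$$
From now on write $d=s_1+s_2$.

## 3. Two moves

**Lemma 2** (pulling apart). *Let $K$ be an $n$-necklace with $n\ge3$ and $s_1\ge s_3$. There is an $(n-2)$-necklace $K'$, with the same pattern and with strand numbers $s_3,\dots,s_n$, such that*
$$w(K)-w(K')\ge d^2+4d(n-3).$$

*Proof.* Move the boxes into the following order, from top to bottom:
$$(A_1,\ A_3,\ B_2),\quad A_4,\dots,A_n,\ B_n,\dots,B_4,\quad (A_2,\ B_3,\ B_1).$$
The upper end of each cable is still above its lower end, so we can reconnect the cables monotonically. In doing so, place $A_1,B_2,A_3$ from left to right, so that with their four cables they form a planar letter M. Merge them into one box. Treat $B_1,A_2,B_3$ symmetrically. This gives $K'$.

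The table lists the number of strands passing each of the original boxes. In its last row, $t_i$ counts the passing strands from the cables labelled $s_3,\dots,s_n$, which is the same before and after.

| box | in $K$ | in $K'$ |
|---|---|---|
| $A_1$ or $B_1$ | $0$ | $0$ |
| $A_2$ or $B_2$ | $1+s_1$ | $1+s_3$ |
| $A_3$ or $B_3$ | $1+s_1+d$ | $1+s_1$ |
| $A_i$ or $B_i$, $i\ge4$ | $1+2d+t_i$ | $1+t_i$ |

By (1) and (2),
$$
\begin{aligned}
w(K)-w(K')&=(s_1-s_3)c_2+d\,c_3+2d\,(c_4+\dots+c_n)\\
&\ge (s_1-s_3)d+d(s_2+s_3)+4d(n-3)\\
&=d^2+4d(n-3). \qquad ∎
\end{aligned}
$$

**Lemma 3** (threading). *Let $K$ be an $n$-necklace with $n\ge2$, and put $r=c_3+\dots+c_n$, so that $r=0$ if $n=2$. There is an $(n-1)$-necklace $K'$, with the same pattern and with strand numbers $s_2,\dots,s_n$, such that*
$$w(K)-w(K')\ge 2s_1(r-d+1)+4d .$$

*Proof.* We describe what happens to $B_1$ and $A_2$. The same is done, upside down, to $A_1$ and $B_2$.

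*The move.* Remove the clasp. Shrink $B_1$ to a bead, and shorten its cable until the bead hangs just below $A_2$. Deform the bead so that its $s_1$ cable strands leave upward and its free end points downward. Join the two beads by a new monotone clasp. Merge $A_2$ and its bead into one box $X$, which extends well above $A_2$. These steps preserve the pattern, and the rest of the move is an isotopy inside $X$.

Choose a strand ascending from the bead, and let $\sigma$ be its arc from the bead to its first maximum $p$. Slide the bead along $\sigma$ to $p$. Then continue along an ascending path that misses the rest of the knot, until the bead is above $A_2$. The bead drags its strands behind it, parallel to its path. This has three effects:

* the maximum $p$ disappears;
* each of the other $s_1-1$ cable strands acquires one minimum, near the starting point of the bead;
* the clasp strand stays monotone.

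```
                                       +---------+
                                       |   B1    |
                                       +-+-+-+-+-+
          p                              | | | |
      .-------.                          | | | '-----.
      |       |                          | | |       |
      |   +---+--------+                 | | |   +---+--------+
    σ |   | rest of A2 |      --->       | | |   | rest of A2 |
      |   +-+-+-----++-+                 | | |   +-+-+-----++-+
      |     | |     ||                   | | '-----' |     ||
    ( bead  B1  )   ||                   | '---------'     ||
          |         ||                   |                 ||
        clasp       s2                 clasp               s2
```

*Figure: the move for $s_1=3$. In general $\sigma$ winds through the rest of $A_2$, and $p$ need not be the highest critical point.*

Finally, restore the bead to the original box $B_1$, given a half-turn about a horizontal axis. The bead differs from this copy by an orientation-preserving homeomorphism of its punctured boundary sphere. Up to isotopy, every such homeomorphism is induced by a braid. So restoring the box only inserts a braid below it, which adds no critical points. This gives $K'$.

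*The count.* We compare the weights in $K'$ with those in the original necklace $K$.

(a) *The box $B_1$.* No strand passes it, before or after, so its weights are unchanged.

(b) *The box $A_2$.* The $s_1+1$ strands that passed it in $K$ are gone. Above $p$ there are instead $s_1+1$ strands hanging from $B_1$, so the weights there are unchanged. Below $p$, the arc $\sigma$ has been replaced by $s_1$ strands, so each weight there drops by $(s_1+1)-(s_1-1)=2$.

Suppose $k$ critical points of $A_2$ lie below $p$. The level just beneath $A_2$ met $K$ in $1+s_1+d$ points, so $p$ had weight at least $s_1+d-2k$. Since $p$ disappears, the total saving in $A_2$ is at least $s_1+d$.

(c) *The new minima.* The level just beneath them meets $K'$ in $1+s_2$ points. Their weights are therefore $s_2+2j$ for $1\le j\le s_1-1$, with sum $(s_1-1)d$.

(d) *The boxes with index at least $3$.* The cables $A_1B_2$ and $A_2B_1$ no longer pass them. Each of their $r$ critical points loses weight $2s_1$.

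Items (a)–(c) occur once at the top and once at the bottom. By (1),
$$w(K)-w(K')\ge 2(s_1+d)-2(s_1-1)d+2s_1r=2s_1(r-d+1)+4d. \qquad ∎$$

## 4. Proof of Theorem B

By Lemma 1, it suffices to find a necklace with the same pattern whose width is smaller by at least $2n^2-2$. We do this by induction on $n\ge3$.

**Case $s_1>s_3$.** Here $s_1\ge3$ and $d\ge4$, so pulling apart saves at least $16(n-2)$. For $n=3$ and $n=4$ this is already at least $2n^2-2$. For $n\ge5$ it is at least $8n-8=2n^2-2(n-2)^2$, and the induction hypothesis supplies the rest.

**Case $s_1\le s_3$.** By (2), $r\ge s_2+s_3+2(n-3)\ge d+2(n-3)$. So threading saves at least
$$2(2n-5)+4d\ \ge\ 4n-2\ =\ 2n^2-2(n-1)^2 .$$
For $n\ge4$ the induction hypothesis supplies the rest.

For $n=3$ we must save $16$. We have saved at least $2+4d$, which is at least $18$ unless $s_1=s_2=1$. In that event we have saved at least $10$ and reached a $2$-necklace whose first strand number is $1$. Thread once more. Lemma 3, with $s_1=1$ and $r=0$, saves at least $2+2d'\ge6$, where $d'\ge2$ is the new value of $d$. ∎

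This proves Theorem B, and with it Theorem A.

## 5. Remarks

**The finer statements of [2].** The same proof also gives the two intermediate theorems of that paper.

Suppose $n\ge3$ and $s_{n-1}\ge3$. This condition is inherited at every inductive step. The induction ends by pulling apart at $n=3$, where now $d\ge6$, by pulling apart at $n=4$, or by threading at $n=3$, where now $d\ge4$. These steps save at least $36$, $32$ and $18$ respectively, which is at least $2n^2$ in each case. Hence $w(K)\ge w(\mathcal P)+2n^2$. This contains [2, Theorem 3.6], which assumes $s_i\ge3$ for all $i<n$.

The only case of [2, Theorem 3.7] not covered by Theorem B is $n=2$, $s_1=1$. That case is the last step of Section 4.

**Sharpness.** If every $s_i$ equals $1$ and every box contains just one critical point, then $w(K)=2n^2$ and $\mathcal P$ is the unknot, of width $2$. So the constant $2n^2-2$ is best possible. The examples in [3] show that the hypothesis $n\ge3$ cannot be dropped.
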